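\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\small
\title{\bf On the smallest average volume of sections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize By Busemann's inequality, ellipsoids have the largest intersection body among centered convex bodies of given volume. We prove that simplices are at the opposite extreme, up to a factor that tends to $1$: if $K$ is a centered convex body in $\R^n$ and $\Delta_n$ is a centered simplex of the same volume, then
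$$|IK|\gr \big(1-C_\e n^{-\frac12+\e}\big)\,|I\Delta_n|.$$
The same holds for the dual affine quermassintegrals of every fixed codimension, whose minimum we compute asymptotically. We also obtain an asymptotically sharp reverse isoperimetric inequality for the average section functional. The main step is a reverse thin-shell theorem: if the isotropic constant of $K$ is within a factor $1-O(1/n)$ of that of the simplex, then the Euclidean norm on the isotropic image of $K$ has the same Gaussian fluctuations as on the simplex.
\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^n$ which is centered, that is, has its barycenter at the origin. For $1\ls k\ls n-1$ we consider two averages of its sections of codimension $k$:
\begin{equation}\label{eq:def}
{\rm as}_k(K)=\int_{{\rm Gr}_{n-k}}|K\cap E|\,d\nu_{n-k}(E),\qquad
\tilde R_k(K)=\frac1{|K|^{n-k}}\int_{{\rm Gr}_{n-k}}|K\cap E|^n\,d\nu_{n-k}(E).
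\end{equation}
Here $|\cdot|$ is volume and $\nu_{n-k}$ is the Haar probability measure on the Grassmannian. The first quantity is the average section functional. The second is a normalized dual affine quermassintegral of Lutwak \cite{Lut}. It is invariant under $GL(n)$ and is maximized by ellipsoids; this is due to Busemann \cite{Bus}, Busemann and Straus \cite{BS}, and Grinberg \cite{Gri}. If $IK$ is the intersection body of $K$ and $\omega_n$ is the volume of the Euclidean unit ball, then $|IK|=\omega_n|K|^{n-1}\tilde R_1(K)$.

Lower bounds are tied to the hyperplane conjecture. Dafnis and Paouris \cite{DP} showed that $\tilde R_k(K)\gr (c/L_K)^{kn}$, where $L_K$ is the isotropic constant. Brazitikos, Dann, Giannopoulos and Koldobsky \cite{BDGK} deduced from this a slicing inequality for ${\rm as}_1$ with constant $CL_K$. They also proved that the hyperplane conjecture, the dimension-free form of their inequality, and the estimate $\tilde R_k(K)\gr c^{kn}$ are equivalent. All three now hold, by the theorem of Klartag and Lehec \cite{KL}. What remains is the extremal problem, the reverse of Busemann's inequality.

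\begin{question}\label{q}
What is the minimum of $\tilde R_k(K)$ over all centered convex bodies $K$ in $\R^n$? Is it attained by a centered simplex $\Delta_n$?
\end{question}

We answer the first question asymptotically for every fixed $k$, and we show that the simplex attains the minimum up to a factor $1+o(1)$. The precision concerns the volume of $IK$ itself, and not its $n$-th root.

\begin{theorem}\label{th:1}
For every $\e>0$ there is $C_\e>0$ such that, for all $n\gr2$ and every centered convex body $K$ in $\R^n$ with $|K|=|\Delta_n|$,
$$|IK|\gr\big(1-C_\e n^{-\frac12+\e}\big)\,|I\Delta_n|.$$
\end{theorem}

This is the case $k=1$ of a more precise statement. A recent manuscript of OpenAI \cite{OAI} proves the strong slicing conjecture $L_K\ls L_{\Delta_n}$, so that
$$D(K):=n\log\big(L_{\Delta_n}/L_K\big)\gr0.$$

\begin{theorem}\label{th:2}
Let $k\gr1$ and $\e>0$. For all $n>k$ and every centered convex body $K$ in $\R^n$,
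\begin{equation}\label{eq:main}
\tilde R_k(K)\gr\big(1-Cn^{-\frac12+\e}\big)\,e^{kD(K)/2}\,\tilde R_k(\Delta_n),
\end{equation}
where $C=C(k,\e)$. Both $\tilde R_k(\Delta_n)$ and $\min_K\tilde R_k(K)$ are equal to
\begin{equation}\label{eq:value}
\big(1+O(n^{-\frac12+\e})\big)\,\rho_{n,k},\qquad\text{where}\quad
\rho_{n,k}=\frac{e^{k(k+8)/4}}{(2\pi)^{k/2}}\Big(\frac{e}{\sqrt{2\pi}}\Big)^{kn}.
\end{equation}
\end{theorem}

In particular, the inequality $\tilde R_k(K)>\tilde R_k(\Delta_n)$ holds without any error factor unless $L_K\gr(1-Cn^{-3/2+\e})L_{\Delta_n}$. We do not decide whether the simplex is the exact minimizer among the remaining bodies.

Theorem \ref{th:2} comes from a lower bound for the average section functional.

\begin{theorem}\label{th:3}
Let $k\gr1$ and $\e>0$. If $n>k$ and $K$ is an isotropic convex body of volume $1$ in $\R^n$, then for every centered simplex $\Delta_n$ of volume $1$,
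$${\rm as}_k(K)\gr\big(1-C(k,\e)\,n^{-\frac32+\e}\big)\,{\rm as}_k(\Delta_n).$$
\end{theorem}

The strong slicing theorem does not give these results by itself. Let $X$ be uniformly distributed on a linear image of $K$ with identity covariance matrix. For $K$ in isotropic position we shall see that, heuristically,
\begin{equation}\label{eq:heur}
n\log{\rm as}_k(K)\approx {\rm const}(n,k)+kD(K)+\frac{k(k+2)}{8n}\Var|X|^2 .
\end{equation}
The simplex minimizes $D(K)$. But Chen and Klartag \cite{CK} proved that it {\it maximizes} $\Var|X|^2$, the maximum being $(4-o(1))n$. So the two terms compete, and they are of the same order. Discarding the variance, which amounts to Jensen's inequality, gives a bound for $\tilde R_k$ that misses $\rho_{n,k}$ by the factor $e^{k(k+2)/2}$. What is needed is a {\it lower} bound for the width of the thin shell. No such bound holds in general, as the Euclidean ball shows. Our main step is that it does hold, with the sharp constant, whenever $D(K)$ is bounded.

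\begin{theorem}\label{th:4}
Let $b,\e>0$ and let $K$ be a centered convex body in $\R^n$ with $D(K)\ls b$. Let $X$ be uniform on a linear image of $K$ with identity covariance matrix, and set $\zeta=(|X|^2-n)/(2\sqrt n)$. Then
$$4n-Cn^{\frac12+\e}\ls\Var|X|^2\ls4n,\qquad |\E\psi(\zeta)-\E\psi(g)|\ls Cn^{-\frac12+\e}$$
for every $1$-Lipschitz function $\psi$, where $g$ is a standard Gaussian variable and $C=C(b,\e)$.
\end{theorem}

The upper bound for the variance is the theorem of Chen and Klartag. For the other assertions we use the Brenier map from the Gaussian measure, parametrized as in \cite{OAI}. The facts that we take from that manuscript, which is at present a preprint, are listed in \S2.3. In Section \ref{sec:id} we prove an exact identity for this map with an arbitrary weight; for the weight $1$ it reduces to the computation in \cite{OAI}. In Section \ref{sec:est} we show that its error terms are bounded, essentially independently of the dimension, when the entropy is almost minimal. In Section \ref{sec:lower} a radial weight turns the identity into Stein's equation for $\zeta$. Section \ref{sec:simplex} contains the matching estimate for the simplex.

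We end this introduction with a comparison. It is pointed out in \cite{BDGK} that ${\rm as}_1$ plays for sections the role that surface area plays for projections. From this point of view Theorem \ref{th:3} is an asymptotic counterpart of Ball's reverse isoperimetric inequality \cite{Ball91}, with the isotropic position in place of John's position and with the same extremal body.

\section{Notation and background}

We write $|\cdot|$ also for the Euclidean norm of vectors and for the Hilbert--Schmidt norm of matrices and tensors, and $\|\cdot\|_\op$ for the operator norm. The letter $g$ denotes a standard Gaussian variable and $g_n$ a standard Gaussian vector in $\R^n$. We refer to \cite{BGVV} for basic facts on log-concave measures.

\medskip\noindent{\bf 2.1. Convex bodies.} If $\Sigma$ is the covariance matrix of the uniform measure on $K$, then $L_K^{2n}=\det\Sigma/|K|^2$. A centered body of volume $1$ is isotropic if $\Sigma=L_K^2I$. For the simplex,
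\begin{equation}\label{eq:Lsimplex}
L_{\Delta_n}^{-n}=\frac{(n+1)^{\frac{n+1}2}(n+2)^{\frac n2}}{n!}=\frac{e^{n+\frac32}}{\sqrt{2\pi}}\big(1+O(1/n)\big).
\end{equation}
In polar coordinates, the average over $E\in{\rm Gr}_{n-k}$ of $\int_Ef$ equals $\int f(x)|x|^{-k}dx$ times a constant. Taking for $f$ the Gaussian density identifies the constant. Hence, if $K$ is isotropic and $X$ is uniform on $K/L_K$,
\begin{equation}\label{eq:as}
{\rm as}_k(K)=(2\pi L_K^2)^{-\frac k2}\,\frac{\E|X|^{-k}}{\E|g_n|^{-k}},\qquad
\E|g_n|^{-k}=n^{-\frac k2}\Big(1+\frac{k(k+2)}{4n}+O_k(n^{-2})\Big).
\end{equation}

\medskip\noindent{\bf 2.2. Gaussian space and matrix functions.} For fields on $\R^n$, the symbol $\E$ denotes integration with respect to the standard Gaussian measure $\gamma$. We set $\|P\|^2=\E|P|^2$, $|\partial P|^2=\sum_r|\partial_rP|^2$, $\|P\|_{H^1}^2=\|P\|^2+\|\partial P\|^2$ and $\partial_v=\sum_rv_r\partial_r$. The adjoint of $\partial_r$ is $\partial_r^*=x_r-\partial_r$, and
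\begin{equation}\label{eq:div}
\Big\|\sum_r\partial_r^*P_r\Big\|^2\ls\sum_r\|P_r\|_{H^1}^2 .
\end{equation}
The Ornstein--Uhlenbeck operator is $\cN=\sum_r\partial_r^*\partial_r=x\cdot\nabla-\Delta$. Its resolvent $\cR=(1+\cN)^{-1}$ satisfies $\|\cR P\|_{H^1}\ls\|P\|$ and
\begin{equation}\label{eq:mehler}
\cR P(x)=\int_0^1\E\, P\big(sx+\sqrt{1-s^2}\,g_n\big)\,ds .
\end{equation}
Scalar functions act on symmetric matrices by spectral calculus. In an eigenbasis of $A$, the derivative $D\psi(A)$ multiplies the $(i,j)$ entry by the divided difference $\psi[a_i,a_j]$ of the eigenvalues. In particular $|\psi(A)-\psi(A')|\ls\|\psi'\|_\infty|A-A'|$.

\medskip\noindent{\bf 2.3. Gaussian transport.} Define
$$t(a)=-\log\mathbb P(g>a),\qquad q=t',\qquad\kappa=t/q.$$
The variable $t(g)$ is exponential with mean $1$. The function $q$ is a bijection of $\R$ onto $(0,\infty)$, and by \cite{Sam} and \cite[\S2.1]{OAI},
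\begin{equation}\label{eq:scalar}
q(a)>a,\qquad0<q'<1,\qquad q''>0,\qquad0<\kappa'<\tfrac12,\qquad\kappa+a\kappa'-\kappa''=q .
\end{equation}
We shall also use that
\begin{equation}\label{eq:fourier}
\kappa(a)=\kappa(0)+\kappa'(0)a-\int_\R\frac{e^{i\xi a}-1-i\xi a}{\xi^2}\,m(\xi)\,d\xi,\qquad\text{with}\quad\int_\R(1+|\xi|)\,|m(\xi)|\,d\xi<\infty .
\end{equation}
For this it is enough that $\kappa^{(j)}\in L^2(\R)$ for $j=2,3,4$. By \eqref{eq:scalar} we have $\kappa=\cR q$, and then \eqref{eq:mehler} gives $\|\kappa^{(j)}\|_{L^2(\R)}\ls\|q^{(j)}\|_{L^2(\R)}$. As $a\to-\infty$, $q^{(j)}(a)$ decays exponentially. Up to sign, $q^{(j)}(a)$ is the cumulant of order $j+1$ of the log-concave law proportional to $e^{-au-u^2/2}$ on $(0,\infty)$, so it is $O(a^{-3})$ as $a\to+\infty$. This proves \eqref{eq:fourier}.

We call a centered probability measure $\mu=e^{-V}dy$ on $\R^n$ {\it regular} if $V$ is smooth and $c_-I\ls D^2V\ls c_+I$ for some $c_\pm>0$. Let $h=\int V\,d\mu$ be its entropy and $\Sigma$ its covariance matrix, and put
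$$\mathfrak d(\mu)=h-n-\tfrac12\log\det\Sigma.$$
This is invariant under $GL(n)$. Let $T$ be the Brenier map from $\gamma$ to $\mu$, and let
$$J=DT,\qquad A=q^{-1}(J).$$
From now on $\kappa$ without an argument means $\kappa(A)$, so that $\kappa J=t(A)$. At a given point, $\lambda_i$ are the eigenvalues of $J$, and $\Theta_{ijr}=\partial_rJ_{ij}$ is written in an eigenbasis of $J$. The tensor $\Theta$ is symmetric. We use the following results of \cite{OAI}.

\smallskip\noindent(T1) \cite[\S\S2.2--2.3]{OAI}. The map $T$ is smooth, the spectrum of $J$ lies in a compact subset of $(0,\infty)$, and $\|\partial J\|<\infty$. The change of variables formula reads
\begin{equation}\label{eq:MA}
2V(T)=2\tr t(A)-|A|^2+|x|^2 .
\end{equation}
Differentiating twice, one has
$$e^{|x|^2/2}\,{\rm div}\big(e^{-|x|^2/2}J^{-1}\nabla J_{ij}\big)=-\delta_{ij}+\big(J\,D^2V(T)\,J\big)_{ij}+\tr\big(J^{-1}\partial_iJ\,J^{-1}\partial_jJ\big).$$
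Let $F$ be smooth on $(0,\infty)$, let $W\in C^2(\R^n)$ be constant outside a compact set, and let $w=W(T)$. Testing the last equation against $wF(J)$ and using $J^{-1}\nabla w=\nabla W(T)$, we get
\begin{equation}\label{eq:bochner}
\E\big[w\tr F(J)\big]=\E\Big[w\Big(\tr\big(F(J)J\,D^2V(T)\,J\big)+\mathcal Q_F\Big)\Big]+\E\tr\big(F(J)\,\partial_{\nabla W(T)}J\big),
\end{equation}
where
$$\mathcal Q_F=\sum_{i,j,r}\Theta_{ijr}^2\Big(\frac{F(\lambda_i)}{\lambda_j\lambda_r}+\frac{F[\lambda_i,\lambda_j]}{\lambda_r}\Big).$$

\noindent(T2) \cite[\S2.4]{OAI}. If $F=(\kappa\circ q^{-1})^2$, then $\mathcal Q_F\gr|\partial A|^2-|\partial\kappa|^2$ at every point. (The ``matrix surplus'' proposition of \cite{OAI} states a stronger inequality in integrated form. Its proof establishes it pointwise, coefficient by coefficient.) For this $F$ we therefore have
$$\varrho:=\tr\big(\kappa^2J\,D^2V(T)\,J\big)+\mathcal Q_F-|\partial A|^2+|\partial\kappa|^2\gr0 .$$

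\noindent(T3) \cite[\S2.2 and Theorem 3.1]{OAI}. Every regular measure has a linear image with $\E A=0$. In this position write
$$M_r=\E[x_rA],\qquad A_1=\sum_rx_rM_r,\qquad Y=A-A_1,\qquad B=\sum_rM_r^2.$$
If $\beta_i$ are the eigenvalues of $B$, then
\begin{equation}\label{eq:remainder}
2\,\mathfrak d(\mu)\gr\frac1{500}\|Y\|^2+\frac1{1000}\sum_{i=1}^n\omega(\beta_i).
\end{equation}
Here $\omega\gr0$ is an explicit function on $[0,\infty)$ which tends to infinity at infinity and is bounded below by a positive multiple of $(\beta-1)^2$ on every bounded interval.

\section{A weighted identity for the Brenier map}\label{sec:id}

Let $\mu$ be regular, and set
$$H=\cR J,\qquad G=H-\kappa.$$
For a product of exponential measures one has $A={\rm diag}(x_i)$, $G=0$ and $\varrho=0$. These are the quantities that will be small in general.

\begin{proposition}\label{prop:id}
Let $W\in C^2(\R^n)$ be constant outside a compact set, and let $w=W(T)$. With $\nabla W$ and $D^2W$ evaluated at $T$,
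\begin{align}\label{eq:id}
\E\big[w\big(|T|^2-2V(T)\big)\big]={}&\E\big[w\big(|A|^2-|\partial A|^2-|x|^2+|G|^2+|\partial G|^2-\varrho\big)\big]+\E\tr\big(H^2J\,D^2W\,J\big)\\
\nonumber&+2\,\E\tr\big(G\,\partial_{\nabla w}H\big)+\E\tr\big((H^2-\kappa^2)\,\partial_{\nabla W}J\big).
\end{align}
\end{proposition}

\begin{proof}
Since $\E T=0$, the Hermite expansion gives $T_i=\sum_r\partial_r^*H_{ir}$. Moreover $\partial_sH_{ir}=(2+\cN)^{-1}\partial_sJ_{ir}$ is symmetric in its three indices. Two integrations by parts give
\begin{align*}
\E[w|T|^2]&=\E[w\tr HJ]+\E\sum_{i,r}\partial_rw\,H_{ir}T_i\\
&=\E[w\tr HJ]+\E\tr(H^2D^2w)+\E\tr(H\,\partial_{\nabla w}H).
\end{align*}
As $J=(1+\cN)H$, every symmetric matrix field $P$ in $H^1$ satisfies
$$\E[w\tr PJ]=\E\Big[w\Big(\tr PH+\sum_r\tr\partial_rP\,\partial_rH\Big)\Big]+\E\tr(P\,\partial_{\nabla w}H).$$
We take $P=H-2\kappa=G-\kappa$ and recall that $H=G+\kappa$ and $\kappa J=t(A)$. Adding the two formulas,
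$$\E[w|T|^2]=\E\big[w\big(2\tr t(A)+|G|^2+|\partial G|^2-|\kappa|^2-|\partial\kappa|^2\big)\big]+\E\tr(H^2D^2w)+2\,\E\tr(G\,\partial_{\nabla w}H).$$
By \eqref{eq:bochner} and the definition of $\varrho$,
$$\E\big[w(|\kappa|^2+|\partial\kappa|^2)\big]=\E\big[w(|\partial A|^2+\varrho)\big]+\E\tr(\kappa^2\,\partial_{\nabla W}J).$$
It remains to substitute $D^2w=J\,D^2W\,J+\partial_{\nabla W}J$ and to use \eqref{eq:MA}.
\end{proof}

\section{Measures of almost minimal entropy}\label{sec:est}

In this section $\mu$ is regular, $\E A=0$ and $\mathfrak d(\mu)\ls b$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $b$ and on the exponents $p,\e$ that occur. In particular they do not depend on $n$ or on $c_\pm$. The number $\e>0$ is arbitrary and may change from line to line.

By \eqref{eq:remainder},
\begin{equation}\label{eq:YB}
\|Y\|\lesssim1,\qquad|B-I|\lesssim1.
\end{equation}
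Thus $\|B\|_\op\lesssim1$. It follows that, for matrices or tensors $P$ and $P_r$ on one index of which the $M_r$ act,
\begin{equation}\label{eq:row}
\sum_r|M_rP|^2\lesssim|P|^2,\qquad\Big|\sum_rM_rP_r\Big|^2\lesssim\sum_r|P_r|^2 .
\end{equation}
In the equality case of the entropy bound, \cite{OAI} deduces that the $M_r$ commute from the fact that $J$ is a Hessian. We first need a quantitative form of this. Let $\Gamma$ be the matrix with entries $\tr M_rM_s$.

\begin{lemma}\label{lem:comm}
We have $|\Gamma-I|\lesssim1$ and $\sum_{r,s}|[M_r,M_s]|^2\lesssim1$.
\end{lemma}

\begin{proof}
Define tensors by $Z_{rij}=(M_r)_{ij}$ and $Z'_{rij}=Z_{irj}$. Let $a_1,a_2,a_3$ be the operators by which $A_1(x)$ acts on the first, second and third index of a tensor. They are self-adjoint and commute, so $\chi(a)=\chi(a_1,a_2,a_3)$ is defined for functions $\chi$ on $\R^3$. Put
$$P_0=Z-Z',\qquad P_1=(a_2-a_1)Z .$$
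The tensor $P_0$ is constant and $P_1$ is linear in $x$. We claim that $\|P_0\|+\|P_1\|\lesssim1$.

Consider $\Omega_{rij}=\partial_rq(A_1)_{ij}-\partial_iq(A_1)_{rj}$ and $\check\Omega(x)=\Omega(-x)$. Since $J=q(A)$ is a Hessian, we may replace $q(A_1)$ by $q(A_1)-J$ in this definition, and $\|q(A_1)-J\|\ls\|Y\|$. By \eqref{eq:div}, every tensor field $P$ satisfies
\begin{equation}\label{eq:curl}
|\E\langle\Omega,P\rangle|+|\E\langle\check\Omega,P\rangle|\lesssim\|P\|_{H^1}.
\end{equation}
On the other hand, $\Omega=q[a_2,a_3]Z-q[a_1,a_3]Z'$. In terms of second divided differences,
$$\Omega=q[a_1,a_3]\,P_0+q[a_1,a_2,a_3]\,P_1,\qquad
\check\Omega=q[-a_1,-a_3]\,P_0-q[-a_1,-a_2,-a_3]\,P_1 .$$
All four divided differences are smooth and strictly positive, because $q'>0$ and $q''>0$. So the determinant of this linear system never vanishes. Consequently, for $\chi\in C_c^\infty(\R^3)$ and $P\in\{P_0,P_1\}$ there are $\chi_1,\chi_2\in C_c^\infty(\R^3)$, independent of $\mu$ and $n$, such that
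$$\chi(a)P=\chi_1(a)\Omega+\chi_2(a)\check\Omega .$$
From $\partial_re^{i\xi A_1}=i\xi\int_0^1e^{is\xi A_1}M_re^{i(1-s)\xi A_1}ds$ and \eqref{eq:row}, multiplication by $e^{i\xi a_l}$ has norm $O(1+|\xi|)$ on $H^1$. By Fourier inversion, $\chi_1(a)$ and $\chi_2(a)$ are bounded on $H^1$. Since $\|P\|_{H^1}\ls\sqrt2\,\|P\|$, \eqref{eq:curl} gives
$$\E\langle\chi(a)P,P\rangle\ls C(\chi,b)\,\|P\| .$$
Next, $\|a_lP\|\lesssim\|P\|$ for $l=1,2,3$. For constant $P$ this is \eqref{eq:row}. For $P=\sum_sx_sU_s$ it follows from \eqref{eq:row} and
$$\|a_lP\|^2=\Big|\sum_rM_rU_r\Big|^2+\sum_{r,s}|M_rU_s|^2+\sum_{r,s}\langle M_rU_s,M_sU_r\rangle .$$
Choose $\chi\gr0$ equal to $1$ on $[-\ell,\ell]^3$. If $\ell=\ell(b)$ is large enough, then
$$\E\langle\chi(a)P,P\rangle\gr\|P\|^2-\ell^{-2}\sum_l\|a_lP\|^2\gr\tfrac12\|P\|^2 .$$
This proves the claim.

Regard $Z$ and $Z'$ as $n\times n^2$ matrices whose rows are indexed by $r$. Then $\Gamma=ZZ^{\sf T}$ and $B=Z'Z'^{\sf T}$. Since $\|Z'\|_\op\lesssim1$ and $|Z-Z'|\lesssim1$, we get $|\Gamma-B|\lesssim1$, and hence $|\Gamma-I|\lesssim1$. Finally, let $\tilde M_j=(Z_{rij})_{r,i}$. Then $\sum_j|\tilde M_j-M_j|^2=|P_0|^2$ and $\sum_j|[\tilde M_j,A_1]|^2=|P_1|^2$. Therefore, by \eqref{eq:row},
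$$\sum_{j,s}|[M_j,M_s]|^2=\sum_j\|[M_j,A_1]\|^2\lesssim\|P_1\|^2+|P_0|^2\lesssim1.\qedhere$$
\end{proof}

It follows that $A_1$ behaves almost like a diagonal matrix of independent Gaussians.

\begin{lemma}\label{lem:A1}
We have $\|\Delta\kappa(A_1)-\kappa''(A_1)\|\lesssim1$, and for every $\xi\in\R$,
$$\big|\E\tr e^{i\xi A_1}-ne^{-\xi^2/2}\big|\lesssim\sqrt n\,(1+|\xi|).$$
\end{lemma}

\begin{proof}
By Duhamel's formula, $\Delta e^{i\xi A_1}$ is $-\xi^2$ times the average of
$$\sum_re^{is_1\xi A_1}M_re^{is_2\xi A_1}M_re^{is_3\xi A_1}$$
over $s_1,s_2,s_3\gr0$ with sum $1$. For $U=e^{is_2\xi A_1}$ we have
$$\sum_rM_rUM_r-U=(B-I)U+\sum_rM_r[U,M_r],\qquad|[U,M_r]|\ls|\xi|\,|[A_1,M_r]| .$$
By \eqref{eq:YB}, \eqref{eq:row} and Lemma \ref{lem:comm},
$$\big\|\Delta e^{i\xi A_1}+\xi^2e^{i\xi A_1}\big\|\lesssim\xi^2(1+|\xi|).$$
The first assertion follows from this and \eqref{eq:fourier}. For the second, let $u(\xi)=\E\tr e^{i\xi A_1}$. Since $x\cdot\nabla e^{i\xi A_1}=i\xi A_1e^{i\xi A_1}$,
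$$0=\E\tr\cN e^{i\xi A_1}=\xi u'(\xi)+\xi^2u(\xi)+O\big(\sqrt n\,\xi^2(1+|\xi|)\big).$$
We integrate this differential equation with $u(0)=n$.
\end{proof}

\begin{lemma}\label{lem:energy}
The quantities $\|\partial Y\|$, $\|G\|_{H^1}$, $\E\varrho$, $|\Sigma-I|$, $|\Sigma^{-1}-I|$ and $|\tr\Sigma-2h+n|$ are all $O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:scalar}, $(1+\cN)\kappa(A_1)=q(A_1)+\kappa''(A_1)-\Delta\kappa(A_1)$. Hence
$$G=\cR\big[q(A)-q(A_1)+\Delta\kappa(A_1)-\kappa''(A_1)\big]-\big(\kappa(A)-\kappa(A_1)\big).$$
The first term is $O(1)$ in $H^1$ by \eqref{eq:YB} and Lemma \ref{lem:A1}. The second has $L^2$ norm at most $\|Y\|/2$, and
$$\partial_r\big(\kappa(A)-\kappa(A_1)\big)=D\kappa(A)\,\partial_rY+\big(D\kappa(A)-D\kappa(A_1)\big)M_r .$$
By \eqref{eq:fourier}, the last summand equals
$$\int_\R\frac{m(\xi)}{i\xi}\int_0^1\Big(e^{is\xi A}M_re^{i(1-s)\xi A}-e^{is\xi A_1}M_re^{i(1-s)\xi A_1}\Big)ds\,d\xi .$$
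Since $|e^{i\xi A}-e^{i\xi A_1}|\ls|\xi||Y|$, \eqref{eq:row} shows that the sum over $r$ of its squared norms is $O(|Y|^2)$. Using $0<\kappa'<\frac12$ for the other summand, we conclude that
\begin{equation}\label{eq:G}
\|G\|_{H^1}\ls\tfrac12\|\partial Y\|+O(1).
\end{equation}
Now take $W=1$ in Proposition \ref{prop:id}. Since $A_1$ lies in the first Gaussian chaos and $Y$ in the higher ones, $\|A\|^2-\|\partial A\|^2=\|Y\|^2-\|\partial Y\|^2$. We obtain
$$\tr\Sigma-2h+n=\|Y\|^2-\|\partial Y\|^2+\|G\|_{H^1}^2-\E\varrho,$$
or equivalently
$$(\tr\Sigma-n-\log\det\Sigma)+\|\partial Y\|^2+\E\varrho=2\,\mathfrak d(\mu)+\|Y\|^2+\|G\|_{H^1}^2 .$$
The three terms on the left are non-negative, and $\|\partial Y\|$ is finite by (T1). By \eqref{eq:G} all three are $O(1)$. Finally, a bound for $\sum_i(\sigma_i-1-\log\sigma_i)$, where $\sigma_i$ are the eigenvalues of $\Sigma$, gives bounds for $|\Sigma-I|$ and $|\Sigma^{-1}-I|$.
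\end{proof}

We also need operator norms. Let
$$\Lambda=1+\|J\|_\op+\|H\|_\op+|T|/\sqrt n .$$
By \eqref{eq:scalar} we have $A\ls\Lambda I$ and $\|\kappa\|_\op\lesssim\Lambda$. The next proof tests the transport equation against powers of $J$, as Kipp and Milman \cite{KM} do with $J^2$.

\begin{lemma}\label{lem:moments}
For all $p,\e>0$ we have $\E\Lambda^p\lesssim n^\e$ and $\|\Lambda^pG\|\lesssim n^\e$.
\end{lemma}

\begin{proof}
Let $p\gr2$ and $u=\tr J^p$. We first show that $\E u\lesssim n$. Apply \eqref{eq:bochner} with $W=1$ and $F(\lambda)=\lambda^p$; all terms of $\mathcal Q_F$ are non-negative. For a pair $i,r$, keep the term with indices $(i,i,r)$ if $\lambda_r\ls\lambda_i$, and the term with indices $(r,i,i)$ otherwise. In both cases the coefficient is at least $p\lambda_i^{p-2}$. By the Cauchy--Schwarz inequality,
$$\E\frac{|\nabla u|^2}u\ls p^2\,\E\sum_{i,r}\lambda_i^{p-2}\Theta_{iir}^2\ls p\,\E u .$$
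The Gaussian logarithmic Sobolev inequality gives $\Ent(u)\ls\frac p2\E u$. If $\gamma(\mathcal A)\ls e^{-2p}$, the variational formula for entropy yields
$$2p\,\E[u{\bf 1}_{\mathcal A}]\ls\Ent(u)+(\log2)\,\E u\ls p\,\E u .$$
We choose $\mathcal A=\{|Y|>e^p\|Y\|\}$. Outside $\mathcal A$ we have $u^{1/p}\ls(\tr q(A_1)^p)^{1/p}+O(1)$. Since $q(a)\ls1+|a|$ and $\|B\|_\op\lesssim1$, the non-commutative Khintchine inequality \cite{Buc} gives $\E\tr q(A_1)^p\lesssim n$. Thus $\E u\ls2\,\E[u{\bf 1}_{\mathcal A^c}]\lesssim n$.

By \eqref{eq:mehler}, $\E\|H\|_\op^p\ls\E\|J\|_\op^p\lesssim n$. By Borell's lemma, $\E|T|^p\lesssim n^{p/2}$. So $\E\Lambda^p\lesssim n$ for every $p$, and H\"older's inequality improves this to $n^\e$. In particular the event $\{\Lambda>n^\e\}$ contributes less than any negative power of $n$ to every moment of $\Lambda$. On this event we use $|G|\lesssim\sqrt n\,\Lambda$, and on its complement we use $\|G\|\lesssim1$. This gives the second assertion.
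\end{proof}

\begin{lemma}\label{lem:trace}
We have $\E\,|\tr t(A)^2-2n|\lesssim n^{\frac12+\e}$.
\end{lemma}

\begin{proof}
Let $\ell=n^\e$ and $\phi(a)=t(a)^2\chi(a/\ell)$, where $\chi$ is a fixed smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $\phi$ and its derivatives decay rapidly at $-\infty$. The $L^2(\R)$ norms of $\phi,\phi',\phi''$ are $O(\ell^5)$, and hence so are $\int(1+|\xi|)|\hat\phi|$ and $\|\phi'\|_\infty$. Moreover $\E\phi(g)=2+O(1/n)$.

Since $A\ls\Lambda I$, Lemma \ref{lem:moments} gives
$$\E|\tr t(A)^2-\tr\phi(A)|\lesssim n\,\E[\Lambda^4{\bf 1}_{\Lambda>\ell}]\lesssim1.$$
Next, $|\tr\phi(A)-\tr\phi(A_1)|\lesssim\sqrt n\,\ell^5|Y|$. The Gaussian Poincar\'e inequality gives
$$\Var\tr\phi(A_1)\ls\|\Gamma\|_\op\|\phi'(A_1)\|^2\lesssim n\ell^{10}.$$
Finally, $|\E\tr\phi(A_1)-n\E\phi(g)|\lesssim\sqrt n\,\ell^5$ by Lemma \ref{lem:A1} and Fourier inversion.
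\end{proof}

\section{Lower bounds for the thin shell and for the average section}\label{sec:lower}

We can now read Proposition \ref{prop:id} as an approximate Stein equation.

\begin{proposition}\label{prop:stein}
Let $\mu=e^{-V}dy$ be regular with $\mathfrak d(\mu)\ls b$, let $X$ have law $\mu$, and let
$$\zeta=\frac{\langle\Sigma^{-1}X,X\rangle-n}{2\sqrt n}.$$
If $f\in C^2(\R)$ and $|f|,|f'|,|f''|\ls1$, then
$$\Big|\E\Big[f(\zeta)\Big(\zeta-\frac{V(X)-h}{\sqrt n}\Big)\Big]-\E f'(\zeta)\Big|\ls C(b,\e)\,n^{-\frac12+\e}.$$
\end{proposition}

\begin{proof}
The statement is invariant under $GL(n)$, so we may assume that $\E A=0$ and $X=T$. By a cutoff we may assume that $f$ has compact support. We apply Proposition \ref{prop:id} to $W=f(\zeta)$, with $\zeta$ regarded as a function of $y$, and we add $n\,\E w$ to both sides. At $y=T$,
$$\nabla W=f'(\zeta)\frac{\Sigma^{-1}T}{\sqrt n},\qquad D^2W=f'(\zeta)\frac{\Sigma^{-1}}{\sqrt n}+f''(\zeta)\frac{\Sigma^{-1}T\otimes\Sigma^{-1}T}n .$$
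In particular $|\nabla W|\lesssim\Lambda$ and $|\nabla w|\lesssim\Lambda^2$. We go through the terms of \eqref{eq:id}.

\smallskip\noindent{\it The first term on the right.} Substituting $A=A_1+Y$,
$$|A|^2-|\partial A|^2-|x|^2+n=\big[\langle(\Gamma-I)x,x\rangle-\tr(\Gamma-I)\big]+2\sum_r\partial_r^*(\tr M_rY)+|Y|^2-|\partial Y|^2 .$$
The bracket has $L^2$ norm $\sqrt2\,|\Gamma-I|$. By \eqref{eq:div}, the sum has $L^2$ norm at most $\|\Gamma\|_\op^{1/2}\|Y\|_{H^1}$. By Lemmas \ref{lem:comm} and \ref{lem:energy} the whole expression is $O(1)$ in $L^1$. So is $|G|^2+|\partial G|^2-\varrho$; here it matters that $\varrho\gr0$. As $|w|\ls1$, this term contributes $O(1)$.

\smallskip\noindent{\it The last two terms.} For every vector $v$ we have $|\partial_vA|\ls|v|\,(\|\Gamma\|_\op^{1/2}+|\partial Y|)$. Since $q$ and $\kappa$ are Lipschitz,
$$|\partial_vJ|+|\partial_vH|\lesssim|v|\,(1+|\partial Y|+|\partial G|).$$
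Also $|H^2-\kappa^2|=|HG+G\kappa|\lesssim\Lambda|G|$. Both integrands are therefore $O\big(\Lambda^2|G|(1+|\partial Y|+|\partial G|)\big)$. By Lemmas \ref{lem:energy} and \ref{lem:moments} they contribute $O(n^\e)$.

\smallskip\noindent{\it The second term.} The rank one part of $D^2W$ contributes $O(\Lambda^6)$ to the trace. In the other part we replace $H^2$ by $\kappa^2$ and $\Sigma^{-1}$ by $I$, using the Cauchy--Schwarz inequality for the trace. This gives
$$\tr\big(H^2J\,D^2W\,J\big)=\frac{f'(\zeta)}{\sqrt n}\tr t(A)^2+O\big(\Lambda^6(1+|G|)\big).$$
By Lemmas \ref{lem:moments} and \ref{lem:trace} the expectation is $2\sqrt n\,\E f'(\zeta)+O(n^\e)$.

\smallskip\noindent{\it The left hand side.} Let $S=I-\Sigma^{-1}$. Then
$$|T|^2-2V(T)+n=2\sqrt n\,\zeta-2(V(T)-h)+\big(\langle ST,T\rangle-\E\langle ST,T\rangle\big)+(\tr\Sigma-2h+n).$$
The last summand is $O(1)$ by Lemma \ref{lem:energy}. By the Gaussian Poincar\'e inequality and Borell's lemma,
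$$\Var\langle ST,T\rangle\ls4\,\E|JST|^2\lesssim(\E\Lambda^4)^{1/2}\,\E|ST|^2\lesssim n^\e|S|^2\lesssim n^\e .$$
We collect the four estimates and divide by $2\sqrt n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:4}.} We may assume that $X$ is uniform on $K$. By \eqref{eq:Lsimplex}, its law satisfies
$$\mathfrak d=-n\log L_K-n\ls b+O(1).$$
Let $p_\delta=e^{-V_\delta}$ be the probability density proportional to $e^{-\delta|y|^2/2}$ times the density of $X+\sqrt\delta\,g_n$. After a translation it is regular. As $\delta\to0$, $p_\delta\to{\bf 1}_K/|K|$ almost everywhere, and $p_\delta\ls C_Ke^{-|y|}$. By dominated convergence the means, covariances and entropies converge, and $\int|V_\delta-\log|K||\,p_\delta\to0$. Proposition \ref{prop:stein} therefore gives, in the limit,
\begin{equation}\label{eq:stein}
|\E[\zeta f(\zeta)]-\E f'(\zeta)|\ls C(b,\e)\,n^{-\frac12+\e}\max\{\|f\|_\infty,\|f'\|_\infty,\|f''\|_\infty\}.
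\end{equation}
If $\psi$ is smooth and $1$-Lipschitz, Stein's equation $f'(s)-sf(s)=\psi(s)-\E\psi(g)$ has a solution with $|f|,|f'|,|f''|\ls2$; see \cite[Lemma 2.4]{CGS}. This proves the second assertion of the theorem.

By \cite[Corollary 1.3]{CK}, $\E\zeta^2\ls1$. By the equivalence of moments of polynomials on convex bodies \cite{Bou},
\begin{equation}\label{eq:zeta}
\E|\zeta|^p\ls C_p\quad\text{for every }p.
\end{equation}
Choose an odd $f$ with $f(s)=s$ on $[-n^\e,n^\e]$, $0\ls f'\ls1$, $|f''|\ls1$ and $|f|\ls3n^\e$. Then \eqref{eq:stein} and \eqref{eq:zeta} give
$$\E\zeta^2\gr\E[\zeta f(\zeta)]\gr\mathbb P(|\zeta|\ls n^\e)-Cn^{-\frac12+2\e}\gr1-C'n^{-\frac12+2\e}.$$
Since $\Var|X|^2=4n\,\E\zeta^2$, the proof is complete. \qed

\begin{proposition}\label{prop:lower}
Let $k\gr1$, $\e>0$ and $n>k$. Every isotropic convex body $K$ in $\R^n$ satisfies
$${\rm as}_k(K)^n\gr\rho_{n,k}\exp\Big(\frac k2D(K)-C(k,\e)\,n^{-\frac12+\e}\Big).$$
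\end{proposition}

\begin{proof}
By \eqref{eq:Lsimplex}, \eqref{eq:as} and the definition of $\rho_{n,k}$,
\begin{equation}\label{eq:expand}
n\log{\rm as}_k(K)=\log\rho_{n,k}+kD(K)+n\log\E\Big(1+\frac{2\zeta}{\sqrt n}\Big)^{-\frac k2}-\frac{k(k+2)}2+O_k(1/n).
\end{equation}
We have $\E\zeta=0$, so the expectation in \eqref{eq:expand} is at least $1$ by Jensen's inequality. If $D(K)\gr k+2$, this proves the proposition.

If $D(K)\ls k+2$, we use that $(1+u)^{-k/2}$ lies above its Taylor polynomial of degree three on $(-1,\infty)$. Together with \eqref{eq:zeta} and Theorem \ref{th:4}, this gives
$$\E\Big(1+\frac{2\zeta}{\sqrt n}\Big)^{-\frac k2}\gr1+\frac{k(k+2)}{2n}\,\E\zeta^2-O_k(n^{-\frac32})\gr1+\frac{k(k+2)}{2n}-C(k,\e)\,n^{-\frac32+\e}.$$
We insert this in \eqref{eq:expand} and recall that $D(K)\gr0$.
\end{proof}

\section{Sections of the simplex}\label{sec:simplex}

It remains to show that the simplex does not exceed the lower bound. In this section $k$ is fixed and $n$ is large. Since $\tilde R_k$ is an $n$-th moment, we must also control the exponentially rare subspaces on which the section is atypically large.

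\begin{proposition}\label{prop:simplex}
We have $\tilde R_k(\Delta_n)\ls\big(1+O_k(n^{-1/2})\big)\rho_{n,k}$.
\end{proposition}

We combine Fourier inversion with the Brascamp--Lieb inequality, as Ball \cite{Ball89} did for the cube, and we use the representation of simplex sections by exponential variables (see \cite{Webb}).

\begin{lemma}\label{lem:BL}
Let $v_j$ be finitely many vectors in $\R^k$. Assume that $M=\sum_jv_j\otimes v_j$ is invertible and that $c_j:=\langle M^{-1}v_j,v_j\rangle\ls\frac12$ for all $j$. Then, with an absolute constant $C_0>0$,
$$(2\pi)^{-\frac k2}\int_{\R^k}\prod_j\big(1+\langle\tau,v_j\rangle^2\big)^{-\frac12}d\tau\ls(\det M)^{-\frac12}\exp\Big(\sum_j\big(\tfrac34c_j^2+C_0c_j^3\big)\Big).$$
\end{lemma}

\begin{proof}
After a linear change of variables $M=I$, so that $c_j=|v_j|^2$ and $\sum_jc_j=k$. The geometric Brascamp--Lieb inequality \cite{Ball89} bounds the left hand side by $\prod_jI(c_j)^{c_j}$, where
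$$I(c)=\frac1{\sqrt{2\pi}}\int_\R(1+cs^2)^{-\frac1{2c}}ds=\frac1{\sqrt{2c}}\,\frac{\Gamma(\frac1{2c}-\frac12)}{\Gamma(\frac1{2c})}=1+\frac34c+O(c^2).\qedhere$$
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:simplex}.} Let $\Delta_n=\{y\in\R_+^{n+1}:\sum y_j=1\}$, with its barycenter as the origin of its affine hull. Let $\mathcal H=\{y:\sum y_j=0\}$, and let $F$ be a uniformly distributed $k$-dimensional subspace of $\mathcal H$. Define
$$u_F=(2\pi)^{\frac k2}\int_{\R^{n+1}_+\cap F^\perp}e^{-\sum y_j}dy=(2\pi)^{\frac k2}\,\frac{(n-k)!}{\sqrt{n+1}}\,|\Delta_n\cap F^\perp| .$$
Since $|\Delta_n|=\sqrt{n+1}/n!$, Stirling's formula gives
$$\tilde R_k(\Delta_n)=\Big(\frac{n!}{(n-k)!}\Big)^n\Big(\frac{\sqrt{n+1}}{n!}\Big)^k\frac{\E u_F^n}{(2\pi)^{kn/2}}
=\big(1+O_k(1/n)\big)\,\rho_{n,k}\,e^{-\frac34k(k+2)}\,\E u_F^n .$$
So we have to prove that
\begin{equation}\label{eq:goal}
\E u_F^n\ls e^{\frac34k(k+2)}+O_k(n^{-\frac12}).
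\end{equation}
The integral defining $u_F$ is the density at $0$ of the projection onto $F$ of a vector of independent standard exponential variables. This projection is centered and log-concave with identity covariance, so $u_F\ls C_k$. Let $v_j$ be the projection of $e_j$ onto $F$, and let $c_j=|v_j|^2$. Then $\sum_jv_j\otimes v_j=I_F$, and by Fourier inversion
\begin{equation}\label{eq:inv}
u_F\ls(2\pi)^{-\frac k2}\int_F\prod_j\big(1+\langle\tau,v_j\rangle^2\big)^{-\frac12}d\tau .
\end{equation}
We split the expectation according to the size of $\max_jc_j$, using a small absolute constant $\delta\ls\frac12$.

\smallskip\noindent{\it Subspaces with $\max_jc_j\ls\delta$.} Put $\bar c_j=\min\{c_j,\delta\}$ and
$$U=n\sum_j\big(\tfrac34\bar c_j^{\,2}+C_0\bar c_j^{\,3}\big).$$
For these subspaces $u_F^n\ls e^U$ by Lemma \ref{lem:BL}. Each $c_j$ is $\frac n{n+1}$ times a beta variable with parameters $\frac k2$ and $\frac{n-k}2$. Hence $\E U\ls\frac34k(k+2)+O_k(1/n)$ and $\E c_j^3=O_k(n^{-3})$.

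Regard $U$ as a Lipschitz function on the rotation group of $\mathcal H$, with the Hilbert--Schmidt metric. Then
$$|\nabla U|^2\ls Cn^2\sum_{j:\,c_j<\delta}c_j^3\ls C'\delta n\,U .$$
The Poincar\'e and logarithmic Sobolev constants of this group are $O(1/n)$; see \cite{Led}. The first inequality gives $\Var U=O_k(1/n)$. The second, applied to $e^{sU/2}$, shows that $\Psi(s)=\log\E e^{sU}$ satisfies $(\Psi(s)/s)'\ls C''\delta\,\Psi'(s)$. Thus $\Psi(2)\ls4\,\E U$ if $\delta$ is small enough, and we fix such a $\delta$. It follows that
$$\E e^U\ls e^{\E U}+(\Var U)^{1/2}(\E e^{2U})^{1/2}\ls e^{\frac34k(k+2)}+O_k(n^{-\frac12}).$$

\smallskip\noindent{\it Subspaces with $\max_jc_j>\delta$.} We show that their contribution is exponentially small. Let $\theta=1/(8C_k^2)$, and let $\eta<\min\{\delta,\theta/2\}$ be a constant, depending only on $k$, to be chosen below. The set $\mathcal I=\{j:c_j>\eta\}$ has at most $k/\eta$ elements. On $F$ define
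$$M=\sum_{j\notin\mathcal I}v_j\otimes v_j\ls I_F,\qquad d_F=\det(M+n^{-2}I_F).$$
Every positive definite quadratic form $\mathcal T$ on $\mathcal H$ satisfies the formula of Furstenberg and Tzkoni \cite{FT}:
$$\E\det(\mathcal T|_F)^{-n/2}=(\det\mathcal T)^{-k/2}.$$
For a fixed set $\mathcal I$ we apply it to $\mathcal T(y)=\sum_{j\notin\mathcal I}y_j^2+n^{-2}|y|^2$, whose determinant on $\mathcal H$ is at least $n^{-2|\mathcal I|}$. Summing over the possible sets $\mathcal I$, we get
\begin{equation}\label{eq:poly}
\E\,d_F^{-n/2}\ls n^{C(k,\eta)} .
\end{equation}
It is therefore enough to prove that $u_F\ls e^{-c}d_F^{-1/2}$ for these subspaces, with an absolute constant $c>0$.

If $\det M<\theta$, then $d_F\ls2\theta$ for large $n$, and so $u_F\ls C_k\ls\frac12d_F^{-1/2}$.

If $\det M\gr\theta$, then $M\gr\theta I_F$. Choose $j_0$ with $c_{j_0}>\delta$, and let $N=\lceil1/\eta\rceil$. In \eqref{eq:inv} we bound the factors with $j\in\mathcal I\setminus\{j_0\}$ by $1$. For the factor with $j=j_0$ we use
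$$(1+s^2)^{-\frac12}=\E e^{-g^2s^2/2}\ls\tfrac34+\tfrac14e^{-s^2/2}\ls\tfrac34+\tfrac14(1+s^2/N)^{-\frac N2}.$$
We then apply Lemma \ref{lem:BL} twice: to the vectors $v_j$ with $j\notin\mathcal I$, and to the same vectors together with $N$ copies of $v_{j_0}/\sqrt N$. In both cases the coefficients in the lemma are at most $\eta/\theta$ and have sum $k$. Since $\det(M+v_{j_0}\otimes v_{j_0})\gr(1+\delta)\det M$, we obtain
$$u_F\ls(\det M)^{-\frac12}\,e^{Ck\eta/\theta}\Big(\frac34+\frac1{4\sqrt{1+\delta}}\Big).$$
Also $d_F\ls(1+\theta^{-1}n^{-2})^k\det M$. If $\eta$ is small enough and $n$ is large, this gives $u_F\ls e^{-c}d_F^{-1/2}$. Together with \eqref{eq:poly}, this proves \eqref{eq:goal}. \qed

\medskip\noindent{\bf Proof of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}.} By enlarging the constants we may assume that $n$ is large. H\"older's inequality gives $\tilde R_k(K)\gr{\rm as}_k(K)^n$ whenever $|K|=1$. As $\tilde R_k$ is invariant under $GL(n)$, Proposition \ref{prop:lower} shows that every centered convex body satisfies
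$$\tilde R_k(K)\gr\big(1-Cn^{-\frac12+\e}\big)\,e^{kD(K)/2}\rho_{n,k}.$$
Combined with Proposition \ref{prop:simplex}, this gives \eqref{eq:main} and \eqref{eq:value}. Theorem \ref{th:1} is the case $k=1$. For Theorem \ref{th:3}, note that ${\rm as}_k(\Delta_n)^n\ls\tilde R_k(\Delta_n)$ for every centered simplex of volume $1$, and take $n$-th roots in Propositions \ref{prop:lower} and \ref{prop:simplex}. \qed

\begin{remark}
The best constant $\alpha_{n,k}$ in the inequality $\tilde R_k(K)\gr\alpha^{kn}$ was introduced in \cite{BDGK}, where it is shown that $\alpha_{n,1}^{-1}$ has the order of the largest isotropic constant in dimension $n$. For fixed $k$, Theorem \ref{th:2} gives
$$\alpha_{n,k}=\frac e{\sqrt{2\pi}}\Big(1+\frac{k+8-2\log(2\pi)}{4n}+O(n^{-\frac32+\e})\Big).$$
\end{remark}

\begin{remark}
An exact answer to Question \ref{q} by this method would need, at the least, an error term in Theorem \ref{th:4} that vanishes linearly with $D(K)$. The argument above does not provide one. It also does not cover codimensions that grow with $n$. For origin-symmetric bodies the natural candidate is the cube, and there even the sharp bound for $L_K$ is still open; see \cite{KM}.
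\end{remark}

\end{document}
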